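\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\ra}{\rightarrow}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{remark}
\newtheorem{oss}[teo]{Remark}
\numberwithin{equation}{section}

\title[Prym curves of genus 8]{The unirationality of the moduli space of Prym curves of genus $8$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

In this paper we construct, from free parameters, the general pair $(C,\eta)$ consisting of a smooth complex curve $C$ of genus $8$ and a line bundle $\eta$ of order two on $C$.

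Let $\cR_{g,\ell}$ be the moduli space of curves of genus $g$ with a line bundle of order $\ell$. A basic problem is to find the values of $(g,\ell)$ for which such a construction exists, that is, for which $\cR_{g,\ell}$ is unirational. Bauer and Catanese \cite{BC} proved that $\cR_{3,3}$ is rational, by mapping the curve to $\PP^1\times\PP^1$ and reading the torsion condition off the nodes of the image. Level three in genus $4$ is treated in \cite{BV}.

The most studied case is that of the Prym moduli spaces $\cR_g:=\cR_{g,2}$, which are irreducible of dimension $3g-3$. They are rational for $g\le 4$ (\cite{Ca2}, \cite{Dol}), and unirational for $g=5$ (\cite{ILS}, \cite{V2}), for $g=6$ (\cite{Don}, \cite{V1}) and for $g=7$ (\cite{FV1}, \cite{FV2}). They are of general type for $g\ge 13$ (\cite{FL}, \cite{Br}, \cite{FJP}, \cite{Fa}). The parametrization in genus $7$ uses Nikulin surfaces, whose hyperplane sections depend on too few parameters when $g\geq 8$. For $g=8$ and $g=9$ Farkas and Verra proved uniruledness (\cite{FV2}, \cite{FV3}), and unirationality was left open.

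We also use a nodal model in $\PP^1\times \PP^1$, and we show that the torsion condition in genus $8$ can be transferred to a curve of genus $4$. Let $Z$ be a general set of eight points of $\PP^1\times\PP^1$ and let $S$ be the blow up of $Z$. Denote by $E$ the sum of the exceptional curves and by $H_1,H_2$ the classes of the two rulings. Writing line bundles additively, we set
$$A:=2H_1+3H_2-E,\qquad L_k:=(5-k)H_1+(5+k)H_2-2E\quad (k=0,1,2).$$
Thus $L_1=2A$. The smooth curves in $|L_0|$, $|L_1|$, $|L_2|$ have genus $8$, $7$, $4$ respectively.

Let $C_2=\{b=0\}$ be a smooth curve in $|L_2|$ and let $\varepsilon$ be a line bundle of order two on $C_2$. The space $H^0(C_2,A+\varepsilon)$ has dimension $4$. The product of two of its elements $y,y'$ extends uniquely to a section $s_{yy'}\in H^0(S,L_1)$. The first section is devoted to the following description.

\begin{teo}\label{description}
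For general $Z$, $C_2$, $y$, $y'$ and any $\varepsilon$ as above, the equations
$$C_1:\ s_{yy}=0,\qquad\qquad C_0:\ \frac{s_{yy}\,s_{y'y'}-s_{yy'}^2}{b}=0$$
define smooth curves $C_1\in|L_1|$ and $C_0\in |L_0|$. The curve $C_1$ cuts on $C_0$ a divisor of the form $2Y$, and $\eta:=Y-A$ has order two in $\Pic(C_0)$.

Conversely, a general Prym curve of genus $8$ is isomorphic to a pair $(C_0,\eta)$ obtained in this way.
\end{teo}

The genus $4$ data can be parametrized by means of quadric sections of the Cayley cubic surface. This is done in the second section, and it gives our main result.

\begin{teo}\label{main}
The moduli space $\cR_8$ is unirational. More precisely, there is a dominant rational map from a projective space to $\cR_8$ which is defined over $\QQ$.
\end{teo}

Hence $\cR_g$ is unirational for all $g\le 8$. Moreover the locus of Prym varieties in $\mathcal A_7$ is unirational, and the Prym curves defined over $\QQ$ are Zariski dense in $\cR_8$.

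The relation between contact curves and minors of symmetric matrices is classical (see \cite{Di}, \cite{Ca1}, \cite{Be}). Pencils of everywhere tangent plane octics are the source of the rational curves in \cite{FV3}. The strategy of parametrizing curves through a linked curve of smaller genus is that of Verra's work on $\cM_{14}$ \cite{V3}. The new point is that the class $L_{k+1}-L_k=H_2-H_1$ and its opposite have no cohomology. Because of this, contact between curves in $|L_k|$ and $|L_{k+1}|$ can be used in both directions, and two such steps connect genus $8$ with genus $4$.

\section{The geometric description of Prym curves of genus $8$}

We work over $\CC$. A line bundle on $S$ and its restriction to a curve are often denoted by the same letter.

Let $\cZ$ be a dense open set of the Hilbert scheme of eight points of $\PP^1\times\PP^1$, consisting of reduced subschemes $Z$ such that:
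\begin{itemize}
\item[i)] no two points of $Z$ lie in a fibre of either projection;
\item[ii)] $Z$ lies on a smooth curve of bidegree $(2,2)$ and on a smooth curve of bidegree $(1,4)$;
\item[iii)] $Z$ lies on no curve of bidegree $(1,3)$ or $(3,1)$.
\end{itemize}
For $Z\in\cZ$, the strict transforms of the curves in ii) are an elliptic curve $T\in|-K_S|$ and a smooth rational curve $R\in|H_1+4H_2-E|$. They satisfy $T^2=R^2=0$. We put $A':=T+H_1$ and $\alpha:=H_2-H_1$. Then
$$A=T+H_2,\qquad L_0=A+A',\qquad L_1=2A,\qquad L_2=A+R,$$
and $L_{k+1}=L_k+\alpha$. The K\"unneth formula gives
\begin{equation}\label{alpha}
H^i(S,\alpha)=H^i(S,-\alpha)=0\ \text{ for all } i,\qquad H^0(S,-2\alpha)=0 .
\end{equation}

\begin{lem}\label{systems}
The classes $A$, $A'$, $L_0$, $L_1$, $L_2$ are ample and base point free. A smooth curve in $|L_k|$ has genus $8-k^2$, and $\dim|L_k|=11-k^2$.
\end{lem}

\begin{proof}
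Since $H^1(S,H_2)=0$, the system $|A|$ cuts on $T$ a complete series of degree $2$. It also contains $T+|H_2|$, so it has no base points. Both $T$ and $H_2$ are nef, hence an irreducible curve orthogonal to $A$ would be a component of a fibre of $|H_2|$ orthogonal to $T$. By i) there is no such curve, so $A$ is ample. The same holds for $A'$. Since $S$ is regular, $|R|$ is a base point free pencil, and the first assertion follows.

We have $L_k^2=18-2k^2$ and $K_S\cdot L_k=-4$. This gives the genus, and it shows that $L_k$ is nonspecial on a smooth curve of $|L_k|$. The dimension follows from Riemann--Roch.
\end{proof}

Therefore the variety
$$\cW_k:=\{(Z,C_k)\ :\ Z\in\cZ,\ C_k\in|L_k|\}$$
is irreducible, with
$$\dim\cW_0=27,\qquad \dim\cW_1=26,\qquad \dim \cW_2=23,$$
and for a general point of $\cW_k$ the curve $C_k$ is smooth. If $C_k$ is smooth, the map $f:C_k\ra\PP^1\times\PP^1$ determines $Z$, which is the singular set of $f(C_k)$.

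\begin{lem}\label{dominant8}
The moduli map $\cW_0\dashrightarrow\cM_8$ is dominant.
\end{lem}

\begin{proof}
Let $C\in |L_0|$ be smooth. Since $H^1(S,K_S-2H_1)=0$, every section of $K_C-2H_1$ lifts to a section of $K_S+L_0-2H_1=H_1+3H_2-E$. By iii) it is zero. As $H_1\cdot C=5$, we get $h^0(C,2H_1)=3$, and likewise $h^0(C,2H_2)=3$.

So the scheme of morphisms $C\ra\PP^1\times\PP^1$ has a tangent space of dimension $6$ at $f$. The fibres of the moduli map thus have dimension at most $6$, and $27-6=\dim\cM_8$.
\end{proof}

Let $\cH$ be the moduli space of pairs $(B,f)$, where $B$ is a smooth curve of genus $4$ and $f=(f_1,f_2):B\ra\PP^1\times\PP^1$ has components of degrees $7$ and $3$. Such a pair is given by:
\begin{itemize}
\item a curve $B$ with a trigonal line bundle $t$ (an irreducible family of dimension $9$);
\item a line bundle $M\in\Pic^7(B)$, necessarily with $h^0(M)=4$;
\item a pair of sections of $M$ without common zeros, and a basis of $H^0(t)$, each up to a scalar.
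\end{itemize}
So $\cH$ is irreducible of dimension $9+4+7+3=23$.

\begin{lem}\label{dominant4}
The natural map $\cW_2\dashrightarrow\cH$ is birational. If $(Z,C_2)\in\cW_2$ is general and $\varepsilon\in\Pic(C_2)$ is any element of order two, then $\vartheta_2:=A+\varepsilon$ is base point free, and
$$h^0(C_2,\vartheta_2)=4,\qquad h^0(C_2,\vartheta_2-T)=h^0(C_2,\vartheta_2+\alpha)=0 .$$
\end{lem}

\begin{proof}
The map is injective on the locus of smooth curves, and both varieties are irreducible of dimension $23$. Hence it is birational. In particular $C_2$ is a general curve of genus $4$, the restriction $t$ of $H_2$ is a trigonal line bundle, and the restriction $M$ of $H_1$ is general in $\Pic^7(C_2)$.

By adjunction $K_{C_2}=R+H_2$. Thus $\vartheta_2=K_{C_2}+M-2t+\varepsilon$ is a general line bundle of degree $7$. So it has four independent sections and no base points.

The bundles $\vartheta_2-T=t+\varepsilon$ and $\vartheta_2+\alpha=K_{C_2}-t+\varepsilon$ have degree $3$ and are Serre dual to each other. Their effectivity is therefore a single closed condition on the point $(C_2,\varepsilon)$ of the irreducible variety $\cR_4$, and it suffices to see that it fails once.

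The translates of the theta divisor of a Jacobian by all the $2$-torsion points have empty intersection. Indeed, the functions $\theta\bigl[\begin{smallmatrix}a\\ a'\end{smallmatrix}\bigr](2z)$ with half-integral characteristics form a basis of the base point free system $|4\Theta|$ (see \cite[Ch.~II, \S1]{Mu}). So $h^0(t+\varepsilon)=0$ for some $2$-torsion point $\varepsilon$, and this point is not zero because $h^0(t)=2$.
\end{proof}

\subsection{Contact curves}
In this subsection we fix $Z\in\cZ$ and $k\in\{0,1\}$, and we write $L:=L_k$ and $L':=L_{k+1}=L+\alpha$.

Let $B=\{b=0\}$ be a smooth curve in $|L'|$, and let $\vartheta$ be a line bundle on $B$ with a fixed isomorphism between its square and $L|_B$. By (\ref{alpha}) the restriction map
\begin{equation}\label{restriction}
H^0(S,L)\ra H^0(B,L)
\end{equation}
is bijective. For $y,y'\in H^0(B,\vartheta)$ we denote by $s_{yy'}\in H^0(S,L)$ the extension of $yy'$. It is symmetric and bilinear in $y,y'$. If $y\ne0$ has divisor $Y$, the curve $\{s_{yy}=0\}$ is the unique member of $|L|$ cutting $2Y$ on $B$.

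\begin{lem}\label{smooth}
Assume that $\vartheta$ is base point free, and that it is not the restriction of a line bundle $N$ on $S$ with $2N=L$. Then, for general $y\in H^0(B,\vartheta)$, the divisor $Y$ is reduced and the curve $\{s_{yy}=0\}$ is smooth at every point of $Y$.
\end{lem}

\begin{proof}
The conclusion is an open condition on $y$. Choose sections $y,y'$ without common zeros, and set
$$\Delta:=s_{yy}s_{y'y'}-s_{yy'}^2\in H^0(S,2L).$$
Up to a scalar, $\Delta$ depends only on the pencil spanned by $y$ and $y'$.

Suppose that $\Delta=0$, and let $\Gamma$ be the common part of the divisors of $s_{yy}$ and $s_{y'y'}$. Then the divisor of $s_{yy}$ has the form $\Gamma+2N$. Since $y$ and $y'$ have no common zeros, $\Gamma$ is disjoint from the ample curve $B$, so $\Gamma=0$. Then $2N=L$ and $N$ cuts $Y$ on $B$, against our assumption. Hence $\Delta\neq0$.

Since $\Delta$ vanishes on $B$, we can write $\Delta=b\Delta'$. The class $2L-2L'=-2\alpha$ is not effective, so $\Delta'$ does not vanish identically on $B$. After a general change of basis in the pencil, $Y$ is reduced and contains no zero of $\Delta'$. At a point $x\in Y$ both $s_{yy}$ and $s_{yy'}$ vanish. Differentiating in local trivializations, we get
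$$s_{y'y'}(x)\,ds_{yy}(x)=\Delta'(x)\,db(x)\neq0 .\qedhere$$
\end{proof}

We call $(C,B,Y)$ a \emph{contact triple} if $B\in|L'|$ is smooth, $Y$ is a reduced divisor on $B$, and $C\in|L|$ cuts $2Y$ on $B$ and is smooth at the points of $Y$. Away from $Y$ the curve $C$ is allowed to be singular, reducible or nonreduced. For a contact triple, $Y$ is a Cartier divisor on $C$, and $B$ cuts $2Y$ on $C$.

\begin{lem}\label{count}
1) For a contact triple $(C,B,Y)$ we have
$$h^0(C,\hol_C(Y))=1+h^0(B,Y+\alpha).$$

2) Fix $C\in|L|$ and $m\geq 0$. The contact triples $(C,B,Y)$ with $h^0(B,Y+\alpha)=m$ form a family of dimension at most $m$.
\end{lem}

\begin{proof}
1) Let $\cI_Y$ be the ideal sheaf of $Y$ in $S$. On $C$ we have $L'-Y=Y$, and on $B$ we have $L'-Y=Y+\alpha$. So there are exact sequences
$$0\ra\hol_S(\alpha)\ra\cI_Y(L')\ra\hol_C(Y)\ra0,$$
$$0\ra\hol_S\ra\cI_Y(L')\ra\hol_B(Y+\alpha)\ra0 .$$
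Now compute $h^0(\cI_Y(L'))$ from each of them, using (\ref{alpha}) and $H^1(\hol_S)=0$.

2) The bundle $\hol_C(Y)$ is a square root of $L'|_C$. The group $\Pic(C)[2]$ is a quotient of $H^1_{\text{\'et}}(C,\mu_2)$, hence finite. By 1), $Y$ thus lies in one of finitely many linear systems of dimension $m$ on $C$.

Finally, $Y$ determines $B$. Indeed, $H^0(\hol_C)=\CC$ because $L$ is ample, and $H^0(S,L')\ra H^0(C,L')$ is injective by (\ref{alpha}).
\end{proof}

\subsection{From genus $4$ to genus $7$}
By an \emph{admissible family} we mean an irreducible variety $X_2$ carrying a family of triples $(Z,C_2,\varepsilon)$ such that:
\begin{itemize}
\item $(Z,C_2)\in\cW_2$ with $C_2$ smooth, and the map $X_2\ra\cW_2$ is dominant;
\item $\varepsilon$ is a line bundle on the total space of the curves $C_2$, having order two on each fibre.
\end{itemize}
The choices of $\varepsilon$ form an \'etale cover of an open set of $\cW_2$. Each component of this cover gives an admissible family, after a generically finite base change.

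From now on we fix an admissible family. Parameter spaces will be replaced by dense open subsets whenever this is convenient. In particular we assume that the conclusions of Lemma \ref{dominant4} hold on $X_2$, and we trivialize the vector bundle with fibres
$$W:=H^0(C_2,\vartheta_2).$$
Thus the data $(Z,C_2,\varepsilon,[y])$, with $[y]\in\PP(W)$, are parametrized by $X_1:=X_2\times\PP^3$. To such data we attach the divisor $Y_2$ of $y$ and the curve $C_1:=\{s_{yy}=0\}\in|L_1|$.

\begin{prop}\label{step1}
For a general point of $X_1$, the triple $(C_1,C_2,Y_2)$ is a contact triple. The map $X_1\ra\cW_1$ is dominant, and in particular $C_1$ is smooth in general.
\end{prop}

\begin{proof}
The only half of $L_1$ in $\Pic(S)$ is $A$, and $\vartheta_2\ne A|_{C_2}$. So Lemma \ref{smooth} gives the first statement.

The data $(Z,C_2,Y_2)$ coming from $X_1$ form a family of dimension at least $23+3=26$. We have $h^0(C_2,Y_2+\alpha)=0$ by Lemma \ref{dominant4}. Lemma \ref{count} then shows that this family maps to $\cW_1$ with finite fibres. Since $\dim\cW_1=26$, the map is dominant.
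\end{proof}

On the smooth curve $C_1$ we now consider the line bundle of degree $9$
$$\vartheta_1:=L_1-Y_2 .$$
Since $C_2$ cuts $2Y_2$ on $C_1$, we have $2\vartheta_1=2L_1-L_2=L_0$ and $\vartheta_1+\alpha=L_2-Y_2=Y_2$. By Lemma \ref{count},
\begin{equation}\label{one}
h^0(C_1,\vartheta_1+\alpha)=1 .
\end{equation}
By (\ref{restriction}), the sections of $L_1$ vanishing on $Y_2$ are exactly the $s_{yy'}$ with $y'\in W$. The exact sequence
$$0\ra\hol_S\ra\cI_{Y_2}(L_1)\ra\vartheta_1\ra0$$
therefore gives an isomorphism
\begin{equation}\label{sections}
W/\CC y\ \cong\ H^0(C_1,\vartheta_1),\qquad y'\mapsto s_{yy'}|_{C_1}.
\end{equation}
In particular $h^0(\vartheta_1)=3$.

To apply Lemma \ref{smooth} a second time we need the following fact. It is proved by restricting to the anticanonical curve $T$, where the matrix of the $s_{yy'}$ becomes diagonal.

\begin{prop}\label{free}
For a general point of $X_1$, the line bundle $\vartheta_1$ is base point free.
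\end{prop}

\begin{proof}
The condition is open. So it suffices to prove it for a very general point of $X_2$ and a general $y\in W$. We may thus assume:
\begin{itemize}
\item[a)] the restriction $\Pic(S)\ra\Pic(T)$ is injective;
\item[b)] $C_2$ meets $T$ in four distinct points $x_1,\dots,x_4$, and no sum of one, two or three of them is linearly equivalent on $T$ to the restriction of a class in $\Pic(S)$.
\end{itemize}
Each of a) and b) excludes countably many closed subsets, and we check that these are proper. For a), embed an elliptic curve in $\PP^1\times\PP^1$ by two line bundles of degree $2$ whose difference is not torsion, and take eight very general points on it. For b), note that $H^1(S,L_2-T)=H^1(S,K_S+L_2)=0$. So $|L_2|$ cuts a complete series of degree $4$ on $T$, and any three of the $x_j$ can be chosen freely.

By Lemma \ref{dominant4}, no nonzero element of $W$ vanishes at all the $x_j$. Hence $W$ has a basis $y_1,\dots,y_4$ such that $y_j(x_i)\ne0$ exactly when $i=j$. Consider the symmetric matrix
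$$q:=(s_{y_iy_j})_{1\le i,j\le4}$$
of sections of $L_1$.

For $i\neq j$, the section $s_{y_iy_j}$ vanishes on $C_2\cap T$. Its restriction to $T$ thus comes from a section of $(L_1-L_2)|_T=-\alpha|_T$. This bundle has degree $0$ and is nontrivial by a), so the restriction is zero. On the other hand $s_{y_jy_j}|_T$ is nonzero. Its divisor is
$$x_j'+\sum_{i\ne j}x_i,$$
where $x'_j\in T$ is the point linearly equivalent to $x_j-\alpha|_T$. It follows that $\det q$ does not vanish identically on $T$, and that it cuts there the divisor $3\sum x_j+\sum x'_j$.

Along $C_2$ the matrix $q=(y_iy_j)$ has rank one, so $b^3$ divides $\det q$. Let $G$ be the divisor of $\det q/b^3$. Then
$$G\in|4L_1-3L_2|=|7H_1+3H_2-2E|,\qquad G|_T=x_1'+\dots+x_4' .$$

\smallskip
\noindent{\bf Claim.} The curve $G$ is reduced and irreducible.

\smallskip
\noindent{\it Proof of the Claim.}
Suppose that $G=G_1+G_2$ with $G_1,G_2$ effective and nonzero. Then $G_1|_T=\sum_{j\in J}x'_j$ for a subset $J\subset\{1,2,3,4\}$. By a), neither $J$ nor its complement is empty. But then $\sum_{j\in J}x_j$ is linearly equivalent to the restriction of $G_1+|J|\alpha$, contradicting b). This proves the claim.

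\smallskip
Since $G\cdot H_1=3$, the irreducible curve $G$ is not contained in a fibre of $|H_1|$, and all its points have multiplicity at most $3$.

For $x\in S\setminus C_2$, let $q_x$ be the bilinear form $(y,y')\mapsto s_{yy'}(x)$ on $W$. The dimension of its kernel is at most the multiplicity of $G$ at $x$. So the kernel is zero outside $G$, has dimension one at the smooth points of $G$, and has dimension at most three at the finitely many singular points of $G$. Consequently the union of the spaces $\PP(\ker q_x)$, for $x\notin C_2$, is contained in a curve and finitely many planes of $\PP(W)=\PP^3$.

Take a general $y$, lying outside this union. For every $x\in C_1\setminus Y_2$ there is then a $y'$ with $s_{yy'}(x)\ne0$. By (\ref{sections}), $x$ is not a base point of $\vartheta_1$.

Finally let $x\in Y_2$, and choose $y'$ with $y'(x)\neq0$. Then $s_{yy'}|_{C_2}=yy'$ has a simple zero at $x$. The curves $C_1$ and $C_2$ are smooth with the same tangent line at $x$, so $s_{yy'}|_{C_1}$ has a simple zero there as well. The corresponding section of $\vartheta_1=L_1-Y_2$ does not vanish at $x$.
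\end{proof}

\subsection{From genus $7$ to genus $8$}
We trivialize the vector bundle on $X_1$ with fibres $H^0(C_1,\vartheta_1)$, and set $X_0:=X_1\times\PP^2$. A point of $X_0$ determines a divisor $Y_1\in|\vartheta_1|$. By (\ref{restriction}), there is a unique curve $C_0\in|L_0|$ cutting $2Y_1$ on $C_1$.

\begin{prop}\label{step2}
For a general point of $X_0$, the curve $C_0$ is smooth of genus $8$, the curve $C_1$ cuts $2Y_1$ on it, and $\eta:=Y_1-A$ has order two in $\Pic(C_0)$. The resulting map $X_0\dashrightarrow\cR_8$ is dominant.
\end{prop}

\begin{proof}
The class $L_0$ is not divisible by $2$, because $L_0\cdot H_1=5$. By Proposition \ref{free} and Lemma \ref{smooth}, the triple $(C_0,C_1,Y_1)$ is in general a contact triple.

By Proposition \ref{step1}, the data $(Z,C_1,Y_1)$ coming from $X_0$ form a family of dimension at least $26+2=28$. By (\ref{one}) and Lemma \ref{count}, this family maps to $\cW_0$ with fibres of dimension at most $1$. Since $\dim\cW_0=27$, the map $X_0\ra\cW_0$ is dominant. In particular the general $C_0$ is smooth.

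The curve $C_1\in|2A|$ cuts $2Y_1$ on $C_0$, so $2\eta=0$. Suppose that $\eta=0$. We have $H^1(S,A-L_0)=H^1(S,-A')=0$, because $A'$ is ample. So $Y_1$ is cut on $C_0$ by a curve $\Gamma\in|A|$. Then $2\Gamma$ and $C_1$ are members of $|L_1|$ cutting the same divisor on $C_0$. Since $H^0(S,\alpha)=0$, they coincide. This is absurd, as $C_1$ is reduced. Hence $\eta$ has order two.

By Lemma \ref{dominant8}, the composition $X_0\dashrightarrow\cR_8\ra\cM_8$ is dominant. Since $\cR_8$ is irreducible and finite over $\cM_8$, the first map is dominant too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{description}]
In view of Propositions \ref{step1} and \ref{step2}, we only have to identify the equation of $C_0$. By (\ref{sections}), there is a $y'\in W$ such that $s_{yy'}$ cuts $Y_1+Y_2$ on $C_1$. The quotient $(s_{yy}s_{y'y'}-s_{yy'}^2)/b$ is a section of $2L_1-L_2=L_0$. On $C_1$ its divisor is $2(Y_1+Y_2)-2Y_2=2Y_1$, so it is an equation of $C_0$.
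\end{proof}

\begin{oss}
The curve $C_0$ depends only on the pencil spanned by $y$ and $y'$. Up to automorphisms of $\PP^1\times\PP^1$, the triple $(Z,C_2,\varepsilon)$ depends on $23-6=17$ parameters, and a pencil in $W$ on $4$ more. The total is $21=\dim\cR_8$.
\end{oss}

\section{Unirationality of the moduli space}

For any admissible family $X_2$, the variety $X_0$ is birational to $X_2\times\PP^3\times\PP^2$. So it remains to find an admissible family with rational base.

Let $\Sigma\subset\PP^3$ be the Cayley cubic surface, which has four nodes. It is the image of $\PP^2$ under the system of cubics through the six vertices of the quadrilateral $uvw(u+v+w)=0$. Its minimal resolution is the blow up of these six points, and the four sides of the quadrilateral are contracted to the nodes.

Let $h$ be the class of a line and let $e$ be the sum of the six exceptional curves. The sum of the strict transforms of the four sides has class $2(2h-e)$. Hence $2h-e$ restricts to a line bundle $\varepsilon_\Sigma$ with trivial square on the smooth locus of $\Sigma$. All this is defined over $\QQ$, and $\Sigma$ is rational over $\QQ$. We use the following result.

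\begin{teo}[Catanese \cite{Ca2}]\label{cayley}
For a general quadric $F\subset\PP^3$, the bundle $\varepsilon_\Sigma$ has order two on the smooth genus $4$ curve $F\cap\Sigma$. The resulting map $|\hol_{\PP^3}(2)|\dashrightarrow\cR_4$ is dominant.
\end{teo}

\begin{prop}\label{rational}
There is an admissible family defined over $\QQ$ whose base $X_2$ is rational over $\QQ$.
\end{prop}

\begin{proof}
Consider the tuples $(l,p_1,\dots,p_4,F)$ such that
\begin{itemize}
\item $l\subset\PP^3$ is a line and $p_1,\dots,p_4\in\Sigma$;
\item $l$ and the $p_i$ impose seven independent conditions on quadrics;
\item $F$ is a quadric containing $l$ and the $p_i$.
\end{itemize}
They form a projectivized vector bundle $U$, with fibre $\PP^2$, over an open subset of $\mathrm{Gr}(2,4)\times\Sigma^4$. So $U$ is rational over $\QQ$.

Let $F$ be a general quadric and let $l$ be any line on $F$. The only quadric containing $B:=F\cap\Sigma$ is $F$. Hence four general points $p_i$ of $B$ impose independent conditions on the seven-dimensional vector space of quadrics through $l$, and $(l,p_1,\dots,p_4,F)$ belongs to $U$.

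It follows that an open subset of $U$ carries a family of smooth curves $B$ of genus $4$, endowed with the line bundles
$$\varepsilon:=\varepsilon_\Sigma|_B,\qquad t:=\hol_B(l\cap\Sigma),\qquad M:=t+p_1+p_2+p_3+p_4 .$$
By Theorem \ref{cayley}, $\varepsilon$ has order two and $B$ has general moduli. The bundle $t$ is one of the two trigonal bundles of $B$, and both occur. The bundle $M$ is general in $\Pic^7(B)$, since the Abel map $B^4\ra\Pic^4(B)$ is surjective.

The spaces $H^0(B,M)$ and $H^0(B,t)$ form vector bundles of ranks $4$ and $2$ on this open set. Let $X_2$ be the total space of the bundle with fibres
$$H^0(B,M)^{\oplus2}\oplus H^0(B,t)^{\oplus2}.$$
It is rational over $\QQ$. A general point of $X_2$ defines a morphism $f:B\ra\PP^1\times\PP^1$ with components of degrees $7$ and $3$, and the induced map $X_2\dashrightarrow\cH$ is dominant.

By Lemma \ref{dominant4}, for a general point of $X_2$ the singular set of $f(B)$ is an element $Z\in\cZ$, and $f$ lifts to an isomorphism of $B$ onto a curve $C_2\in|L_2|$. Moreover the map $X_2\dashrightarrow\cW_2$ so obtained is dominant. After shrinking $X_2$, the triples $(Z,C_2,\varepsilon)$ form an admissible family. It is defined over $\QQ$, because $Z$ is the reduced singular locus of $f(B)$.
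\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We apply the construction of the first section to the family of Proposition \ref{rational}. Over the function field $\QQ(X_2)$ we have the subscheme $Z$, the surface $S$, the curve $C_2$ and the line bundles $H_1$, $H_2$, $E$, $\varepsilon$.

Each of the two steps consists in taking the generic section of a line bundle already constructed, and extending its square to $S$ by the linear isomorphism (\ref{restriction}). Therefore $X_0$ is rational over $\QQ$, and the pair $(C_0,\eta)$ is defined over $\QQ(X_0)$. This gives a rational map $X_0\dashrightarrow\cR_8$ defined over $\QQ$, which is dominant by Proposition \ref{step2}.
\end{proof}

\begin{oss}
The parametrization factors through the choice of two pencils of degree $5$ on $C_0$, so it does not decide whether $\cR_8$ is rational. The unirationality of $\cR_9$, asked for in \cite{FV3}, also remains open.
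\end{oss}

\begin{thebibliography}{FJP}

\bibitem[BC]{BC} I. Bauer, F. Catanese, \emph{The rationality of certain moduli spaces of curves of genus $3$}, arXiv:0805.2534.

\bibitem[BV]{BV} I. Bauer, A. Verra, \emph{The rationality of the moduli space of genus four curves endowed with an order three subgroup of their Jacobian}, arXiv:0808.1318.

\bibitem[Be]{Be} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000), 39--64.

\bibitem[Br]{Br} G. Bruns, \emph{$\overline{\cR}_{15}$ is of general type}, Algebra Number Theory 10 (2016), 1949--1964.

\bibitem[Ca1]{Ca1} F. Catanese, \emph{Babbage's conjecture, contact of surfaces, symmetric determinantal varieties and applications}, Invent. Math. 63 (1981), 433--465.

\bibitem[Ca2]{Ca2} F. Catanese, \emph{On the rationality of certain moduli spaces related to curves of genus $4$}, in: Algebraic geometry (Ann Arbor, 1981), Lecture Notes in Math. 1008, Springer, 1983, 30--50.

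\bibitem[Di]{Di} A. C. Dixon, \emph{Note on the reduction of a ternary quantic to a symmetrical determinant}, Proc. Cambridge Philos. Soc. 11 (1902), 350--351.

\bibitem[Dol]{Dol} I. Dolgachev, \emph{Rationality of $\cR_2$ and $\cR_3$}, Pure Appl. Math. Q. 4 (2008), 501--508.

\bibitem[Don]{Don} R. Donagi, \emph{The unirationality of $\mathcal A_5$}, Ann. of Math. 119 (1984), 269--307.

\bibitem[Fa]{Fa} G. Farkas, \emph{Non-abelian Brill--Noether divisors and the Kodaira dimension of $\overline{\cM}_{19}$ and $\overline{\cM}_{20}$}, arXiv:2612.45211.

\bibitem[FJP]{FJP} G. Farkas, D. Jensen, S. Payne, \emph{The non-abelian Brill--Noether divisor on $\overline{\cM}_{13}$ and the Kodaira dimension of $\overline{\cR}_{13}$}, Geom. Topol. 28 (2024), 803--866.

\bibitem[FL]{FL} G. Farkas, K. Ludwig, \emph{The Kodaira dimension of the moduli space of Prym varieties}, J. Eur. Math. Soc. 12 (2010), 755--795.

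\bibitem[FV1]{FV1} G. Farkas, A. Verra, \emph{Moduli of theta-characteristics via Nikulin surfaces}, arXiv:1104.0273.

\bibitem[FV2]{FV2} G. Farkas, A. Verra, \emph{Prym varieties and moduli of polarized Nikulin surfaces}, arXiv:1503.05967.

\bibitem[FV3]{FV3} G. Farkas, A. Verra, \emph{The uniruledness of the Prym moduli space of genus $9$}, arXiv:2310.09084.

\bibitem[ILS]{ILS} E. Izadi, M. Lo Giudice, G. K. Sankaran, \emph{The moduli space of \'etale double covers of genus $5$ curves is unirational}, Pacific J. Math. 239 (2009), 39--52.

\bibitem[Mu]{Mu} D. Mumford, \emph{Tata lectures on theta I}, Progress in Math. 28, Birkh\"auser, 1983.

\bibitem[V1]{V1} A. Verra, \emph{A short proof of the unirationality of $\mathcal A_5$}, Indag. Math. 46 (1984), 339--355.

\bibitem[V2]{V2} A. Verra, \emph{On the universal abelian variety of dimension $4$}, arXiv:0711.3890.

\bibitem[V3]{V3} A. Verra, \emph{The unirationality of the moduli spaces of curves of genus $14$ or lower}, Compositio Math. 141 (2005), 1425--1444.

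\end{thebibliography}

\end{document}
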